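\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\zbar}{\overline{z}}
\newcommand{\bdy}{\partial}
\newcommand{\dee}{\mathbb{D}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\er}{{\sf Re}\,}
\newcommand{\mi}{{\sf Im}\,}
\newcommand{\CC}{\mathbb{C}^2}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\srf}{\mathcal{S}}
\newcommand{\rem}{\mathcal{R}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\MasInd}{{\rm Ind}_{\mathcal{M}}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\em #2}\par\nopagebreak\smallskip}

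\begin{document}

\title[Analytic discs and the local polynomial hull]{Analytic discs account for the hull of a cone in $\CC$ -- \\
a criterion for degenerate CR~singularities of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a real surface $w=F(z)+o(|z|^m)$ in $\CC$ with a non-parabolic CR~singularity at the origin, $F$ being a
homogeneous polynomial of degree $m$. Attached analytic discs obstruct local polynomial convexity. Is there any other
obstruction? We show that there is none at the level of the leading term. For every $m$, all the surfaces with leading
term $F$ are locally polynomially convex if and only if no non-constant bounded analytic disc is attached to the graph
of $F$. This follows from a general theorem: every point of the polynomial hull of a truncated real cone in $\CC$ is
the centre of an attached disc. The cone may be weighted, and no regularity is required of it. We also show that the
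hull of the graph of $F$, unless it has interior points, arises by adding finitely many one-parameter families of
classical Bishop discs. Bharali's conjecture on thin CR~singularities is a consequence of the criterion.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

Let $\srf\subset\CC$ be a real surface and let $p\in\srf$ be a CR~singularity, i.e. a point at which $T_p(\srf)$ is a
complex line. For non-parabolic points of order two, local polynomial convexity is governed by analytic discs. At an
elliptic point, Bishop \cite{Bi} found small discs with boundaries in $\srf$, and Kenig and Webster \cite{KW} showed
that they sweep out the local hull. At a hyperbolic point there are no such discs, and Forstneri\v{c} and Stout
\cite{FS} proved that $\srf$ is locally polynomially convex. We wish to know how much of this picture survives at
the following points.

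\begin{definition}\label{D:lead}
Let $F$ be a complex-valued polynomial in $z$ and $\zbar$, homogeneous of degree $m\geq2$, and let
$\Gamma(F)\subset\CC$ be its graph. We call $F$ {\em non-parabolic} if $\bdy F/\bdy\zbar$ vanishes only at $0$. A
surface $\srf$ has {\em leading term $F$} at $p$ if, in some holomorphic coordinates centered at $p$, it is given by
\begin{equation}\label{E:form}
w \ = \ F(z)+\rem(z), \qquad \rem\in\smoo^m, \quad \rem(z)=o(|z|^m).
\end{equation}
For non-parabolic $F$, the {\em Maslov-type index} $\MasInd(\srf,p)$ is the winding number of $\bdy F/\bdy\zbar$
along the unit circle.
\end{definition}

Bharali \cite{Bh} studied the {\em thin} case, in which $F$ is real-valued. He constructed Bishop discs when the
index is positive, and conjectured that $\srf$ is locally polynomially convex otherwise. For complex-valued $F$ the
index cannot settle the matter, since Wiegerinck \cite{Wi} found points of negative index with non-trivial local hulls.
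Gorai \cite{Go} has asked for a characterisation of local polynomial convexity in orders $m\geq3$. Gorai, Karak and
Mondal \cite{GKM} ask whether a non-trivial local hull must contain a family of analytic discs.

The difficulty is that the absence of discs does not, in general, imply polynomial convexity: Stolzenberg \cite{St}
constructed a compact set in $\CC$ whose hull is non-trivial and contains no analytic disc. We shall prove that this
never happens for $\Gamma(F)$. Two classes of discs enter our statements.

\begin{definition}\label{D:disc}
A {\em disc attached to} a closed set $E\subset\CC$ is a bounded holomorphic map $g:\dee\to\CC$ whose radial limits
lie in $E$ almost everywhere on $\bdy\dee$. A {\em Bishop disc} for $\Gamma(F)$ is the graph of a function that is
holomorphic on a Jordan domain $D\subset\cplx$, continuous on $\overline D$, and equal to $F$ on $\bdy D$. We allow
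$0\in\bdy D$.
\end{definition}

Our first theorem places no restriction on the order, on the index, or on the values taken by $F$.

\begin{theorem}\label{T:crit}
Let $F$ be a non-parabolic homogeneous polynomial. The following are equivalent:
\begin{enumerate}
\item[$a)$] Every surface with leading term $F$ at $p$ is locally polynomially convex at $p$.
\item[$b)$] $\Gamma(F)$ is locally polynomially convex at the origin.
\item[$c)$] Every disc attached to $\Gamma(F)$ is constant.
\end{enumerate}
\end{theorem}

Condition $(c)$ is easily checked when $F$ is real-valued, and we obtain \cite[Conjecture~1.6]{Bh}.

\begin{corollary}\label{C:thin}
Let $\srf$ be a $\smoo^{m+1}$-smooth surface having a real-valued, non-parabolic leading term of degree $m$ at $p$.
Then $\srf$ is locally polynomially convex at $p$ if and only if $\MasInd(\srf,p)\leq0$.
\end{corollary}

Theorem~\ref{T:crit} rests on a description of the whole hull that uses only homogeneity. Fix weights $a,b>0$ and put
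\[
\delta_t(z,w) \ := \ (t^az,t^bw), \qquad t>0.
\]
By a {\em cone} we mean a non-empty closed set $X\subset\CC$ such that $\delta_t(X)=X$ for all $t>0$. Thus $\Gamma(F)$
is a cone for the weights $(1,m)$. So is any finite union of real planes through the origin, for the weights $(1,1)$.
The following is the main result of this paper.

\begin{theorem}\label{T:cone}
Let $X\subset\CC$ be a cone, and let $K$ be its intersection with a closed bidisc centered at the origin. Then
\begin{equation}\label{E:hull}
\widehat K \ = \ \{g(0): g \text{ is a disc attached to } K\}.
\end{equation}
More precisely, $\widehat K\setminus K$ is a disjoint union of injectively immersed Riemann surfaces. Each of them is
uniformised by a bounded immersion $g:\dee\to\CC$ all of whose radial limits lie in $K$. The discs $\delta_t\circ g$,
$0<t\leq1$, are attached to $K$, have pairwise disjoint images, and shrink to the origin as $t\to0^+$.
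\end{theorem}

For general cones, the discs in \eqref{E:hull} cannot be required to be continuous on $\overline\dee$, and the theorem
is false in $\cplx^3$; see Section~\ref{S:compare}. For $\Gamma(F)$, however, Bishop discs suffice whenever the hull
has no interior. This gives a trichotomy.

\begin{theorem}\label{T:tri}
Let $F$ be a non-parabolic homogeneous polynomial of degree $m$, let $K$ be its graph over $\overline\dee$, and take the
weights $(1,m)$. Exactly one of the following holds:
\begin{enumerate}
\item[1)] $\widehat K=K$, and the conditions of Theorem~\ref{T:crit} are satisfied.
\item[2)] There are Bishop discs $B_1,\dots,B_N$ for $\Gamma(F)$, with $1\leq N<\infty$, such that
\[
\widehat K \ = \ K\cup\bigcup_{j=1}^N\ \bigcup_{0<t\leq1}\delta_t(B_j).
\]
\item[3)] $\widehat K$ has non-empty interior in $\CC$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{T:crit} identifies exactly the leading terms that force local polynomial convexity. We do not prove that
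a disc attached to $\Gamma(F)$ prevents local polynomial convexity for {\em every} remainder $\rem$. For thin
surfaces this is known from \cite{Bh}.
\end{remark}

Here is an outline of the proof of Theorem~\ref{T:cone}.
\begin{itemize}
\item {\bf Part~I.} In coordinates that turn $\delta_t$ into a real translation, $\widehat K$ is the region below the
graph of an upper semicontinuous function $\varphi$ of three real variables. This function can be discontinuous, and
can equal $-\infty$ almost everywhere.
\item {\bf Part~II.} Away from $X$, we approximate $\varphi$ from above by the Levi-flat graphs of Shcherbina
\cite{Sh}. Their leaves might collapse in the limit. An estimate, Lemma~\ref{L:radius}, shows that they can collapse
only where their heights tend to $-\infty$.
\item {\bf Part~III.} The limit leaves fit together into Riemann surfaces. The same estimate shows that these surfaces
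can end only on $K$.
\end{itemize}

Section~\ref{S:facts} collects the tools. Theorems~\ref{T:cone} and~\ref{T:crit} are proved in Sections~\ref{S:cone}
and~\ref{S:crit}, and are compared with earlier work in Section~\ref{S:compare}. Theorem~\ref{T:tri} is proved in
Section~\ref{S:tri}.

\section{Some facts about polynomial hulls}\label{S:facts}

We use the local maximum principle in the following form.

\begin{result}[Rossi \cite{Ro}; see also \cite{Ry}]\label{R:rossi}
Let $K\subset\CC$ be compact, let $U\subset\CC$ be a bounded open set, and let $\phi$ be a $\smoo^2$-smooth
plurisubharmonic function on a neighbourhood of $\widehat K\cap\overline U$. Then, on $\widehat K\cap\overline U$,
$\phi$ does not exceed its supremum over $(K\cap U)\cup(\widehat K\cap\bdy U)$.
\end{result}

This reduces to the usual statement about local peak points. If it failed, then for small $\eps>0$ the restriction of
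$\phi+\eps\|\cdot\|^2$ to $\widehat K$ would have a local maximum at a point outside $K$. The exponential of the Levi
polynomial at that point would be a local peak function.

Next, consider $\CC$ with coordinates $(u,\sigma)$. Throughout the paper we write
\[
\sigma \ = \ s+i\theta.
\]
If $\psi$ is a real function on a subset of $\cplx_u\times\rl_\theta$, then $\gr(\psi)\subset\CC$ denotes the set
$\{s=\psi(u,\theta)\}$.

\begin{result}[Shcherbina, Main Theorem of \cite{Sh}]\label{R:shch}
Let $G\subset\cplx\times\rl$ be an open ball and let $\psi:\bdy G\to\rl$ be continuous. Then the polynomial hull of
$\gr(\psi)$ is the graph of a continuous extension of $\psi$ to $\overline G$. The part of this graph over $G$ is a
disjoint union of leaves
\[
\Lambda \ = \ \{(u,h(u)):u\in\omega\},
\]
where $\omega\subset\cplx$ is a simply connected domain, $h$ is holomorphic on $\omega$, and
$\overline\Lambda\setminus\Lambda\subset\gr(\psi)$.
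\end{result}

We need a lower bound for the size of a leaf that is independent of both the modulus of continuity and the
minimum of $\psi$.

\begin{lemma}\label{L:radius}
There is an absolute constant $c_0>0$ with the following property. In Result~\ref{R:shch}, let $G$ have centre
$(u_0,\theta_0)$ and radius $r$, and suppose that $\psi\leq M$. Let $h:\omega\to\cplx$ define the leaf that passes over the
centre, and suppose that $\er h(u_0)\geq s_0$. Then $\omega$ contains the disc with centre $u_0$ and radius
\begin{equation}\label{E:d}
d \ = \ c_0\,r\exp\Big(-\frac{3\pi(M-s_0)}{2r}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda:=\pi/(2r)$ and consider the pluriharmonic function
\[
H(u,\sigma) \ := \ e^{\lambda(s-M)}\cos\big(\lambda(\theta-\theta_0)\big).
\]
On $\gr(\psi)$ we have $s\leq M$ and $0\leq r-|\theta-\theta_0|\leq|u-u_0|$. Hence, on $\gr(\psi)$,
\[
H \ \leq \ \sin\big(\lambda(r-|\theta-\theta_0|)\big) \ \leq \ \min(1,\lambda|u-u_0|) \ \leq \ (\lambda|u-u_0|)^{1/3}.
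\]
Let $\chi:\dee\to\omega$ be a Riemann map with $\chi(0)=u_0$. The map $(\chi,h\circ\chi)$ is bounded, and its radial
limits lie in $\overline\Lambda\setminus\Lambda\subset\gr(\psi)$. Since $\mi h(u_0)=\theta_0$, the mean value property
gives
\[
e^{-\lambda(M-s_0)} \ \leq \ H(u_0,h(u_0)) \ \leq \ \frac{\lambda^{1/3}}{2\pi}\int_0^{2\pi}|\chi(e^{ix})-u_0|^{1/3}dx
\ \leq \ C\big(\lambda|\chi'(0)|\big)^{1/3}.
\]
The last inequality, with $C$ absolute, is Prawitz's theorem that the normalised univalent functions are uniformly bounded
in $H^q$ for $q<1/2$; see \cite[Chapter~2]{Du}. The Koebe one-quarter theorem now gives the result.
\end{proof}

The last lemma is a standard form of the edge-of-the-wedge construction. It is used only in Section~\ref{S:tri}.

\begin{lemma}\label{L:wedge}
Let $K\subset\CC$ be compact. Let $(x_1,x_2)$ be local holomorphic coordinates near a point at which both are real.
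Suppose that, near this point, $\widehat K$ contains
\[
\{\mi x_1=0\leq\mi x_2\}\cup\{\mi x_2=0\leq\mi x_1\}.
\]
Then $\widehat K$ has non-empty interior.
\end{lemma}

\begin{proof}
Choose $g_1,g_2$ in the disc algebra with $g_j(0)=i$, whose imaginary parts on $\bdy\dee$ are non-negative and have
disjoint supports. For real $(c_1,c_2)$ near the given point and small $\eps_1,\eps_2>0$, the disc
$(c_1+\eps_1g_1,\,c_2+\eps_2g_2)$ has its boundary in $\widehat K$. The centres of these discs therefore lie in
$\widehat K$, and they fill an open set.
\end{proof}

\section{The proof of Theorem~\ref{T:cone}}\label{S:cone}

Every disc attached to $K$ lies in $\widehat K$, by the maximum principle for bounded holomorphic functions. Points of
$K$ are centres of constant discs. It remains to prove the assertions about $\widehat K\setminus K$.

The hull $\widehat K$ lies in the bidisc, so $\widehat K\cap X=K$. Also $0\in K$, and
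$\delta_t(\widehat K)\subset\widehat K$ for $t\leq1$. Define the {\em roof} of $\widehat K$ to be
\[
T \ := \ \{x\in\widehat K\setminus K:\ \delta_t(x)\notin\widehat K \text{ for all } t>1\}.
\]
Each orbit of the group $\{\delta_t\}$ that meets $\widehat K\setminus K$ contains exactly one point of $T$. Hence
\begin{equation}\label{E:roof}
\widehat K\setminus K \ = \ \bigsqcup_{0<t\leq1}\delta_t(T).
\end{equation}

\step{1}{Straightening the dilations}

The entire map
\[
\Psi(u,\sigma) \ := \ (e^{a\sigma},\,ue^{b\sigma})
\]
is a local biholomorphism onto $\{z\neq0\}$. It is injective on each slab $\{|\theta-\theta_0|<\pi/a\}$, and
$\Psi(u,\sigma+\log t)=\delta_t\Psi(u,\sigma)$. Exchanging $z$ and $w$ gives a second such map, onto $\{w\neq0\}$, to
which everything below applies equally. The two images cover $\CC\setminus X$.

There is a closed set $A\subset\cplx\times\rl$ with $\Psi^{-1}(X)=\{(u,\theta)\in A\}$. The set
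$Z:=\Psi^{-1}(\widehat K)$ is closed, is preserved when $s$ is decreased, and lies in some half-space $\{s\leq M\}$.
Thus
\[
Z \ = \ \{s\leq\varphi(u,\theta)\},
\]
where $\varphi:\cplx\times\rl\to[-\infty,M]$ is upper semicontinuous. The set $\Psi^{-1}(T)$ consists of the points
with $(u,\theta)\notin A$ and $s=\varphi(u,\theta)$.

Fix such a point $(u_0,\sigma_0)$, $\sigma_0=s_0+i\theta_0$. Let $G$ be a ball with centre $(u_0,\theta_0)$ and radius
$r<\pi/a$ such that $\overline G\cap A=\emptyset$. Choose continuous functions $\psi_j\leq M$ on $\bdy G$ that decrease
pointwise to $\varphi|_{\bdy G}$, and apply Result~\ref{R:shch} to each of them.

\step{2}{The leaves lie on or above $Z$}

\noindent{\bf Claim.} {\em If $\Lambda$ is a leaf for $\psi_j$, then $\varphi(u,\theta)\leq s$ on $\Lambda$.}
\smallskip

Let $\Lambda$ be the graph of $h:\omega\to\cplx$. The function $\varphi(u,\theta)-s$ is upper semicontinuous on the
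compact set $\overline\Lambda$, and is non-positive on $\overline\Lambda\setminus\Lambda$. Suppose that its maximum $c$ is
positive. Then
\[
E \ := \ Z\cap\{u\in\omega,\ \sigma=h(u)+c\}
\]
is a non-empty compact subset of the open set $W:=\{u\in\omega,\ (u,\theta)\in G\}$. Choose an open set $U$ with
$E\subset U\Subset W$. By the maximality of $c$, for every $\eps>0$ the function
\[
\big(\sigma-h(u)-c-\eps\big)^{-1}
\]
is holomorphic near $Z\cap\overline U$. Its modulus equals $1/\eps$ on $E$, and stays bounded on $Z\cap\bdy U$ as
$\eps\to0^+$. Since $\Psi$ is injective on $W$ and $\Psi(W)$ misses $K$, this contradicts Result~\ref{R:rossi}. The claim
follows.

\step{3}{Passing to the limit}

Let $f_j$ define the leaf for $\psi_j$ that passes over the centre of $G$. By Step~2, $s_0\leq\er f_j(u_0)\leq M$. By
Lemma~\ref{L:radius}, all the $f_j$ are defined on the disc $D(u_0;d)$, with $d$ given by \eqref{E:d}. Their imaginary
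parts are uniformly bounded. After passing to a subsequence, they converge locally uniformly on $D(u_0;d)$ to a
holomorphic function $f$, and $(u,\mi f(u))\in\overline G$ for all $u$.
\smallskip

\noindent{\bf Fact~A.} {\em The graph of $f$ lies in $Z$, and $f(u_0)=\sigma_0$.}
\smallskip

The sets
\[
E_j \ := \ \{0\}\cup\Psi\big(\{(u,\theta)\in\bdy G,\ s\leq\psi_j(u,\theta)\}\big)
\]
are compact, and they decrease to a subset of $\widehat K$. Taking hulls commutes with decreasing intersections of
compact sets, so $\bigcap_j\widehat{E_j}\subset\widehat K$. Since $\Psi$ is entire, it maps the hull of $\gr(\psi_j)$,
and with it the graph of $f_j$, into $\widehat{E_j}$. Hence the graph of $f$ lies in $Z$. In particular
$\er f(u_0)\leq\varphi(u_0,\theta_0)=s_0$. The opposite inequality holds for each $f_j$, so $f(u_0)=\sigma_0$.
\smallskip

\noindent{\bf Fact~B.} {\em Let $\zeta\mapsto(u(\zeta),\sigma(\zeta))$ be a germ at $0\in\cplx$ of a holomorphic map
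into $Z$. If $u(0)\in D(u_0;d)$ and $\sigma(0)-f(u(0))\in[0,\infty)$, then $\sigma-f\circ u$ is constant.}
\smallskip

If not, then by the open mapping theorem $\sigma-f\circ u$ takes some value $c>0$. By Hurwitz's theorem, so does
$\sigma-f_j\circ u$ for large $j$. Thus $Z$ contains a point $(u,f_j(u)+c)$, which contradicts Step~2.
\smallskip

We call the graph of $f$ a {\em plaque} centered at $(u_0,\sigma_0)$. Formula \eqref{E:d} has the following
consequence.
\smallskip

\noindent{\bf Fact~C.} {\em As the centre ranges over the points of $\Psi^{-1}(T)$ in a compact subset of
$\CC\setminus\Psi^{-1}(X)$, the radius $d$ can be chosen bounded away from zero.}

\step{4}{The plaques fit together}

We show first that a plaque lies in $\Psi^{-1}(T)$. For $u\in D(u_0;d)$ put
\[
e(u) \ := \ \varphi(u,\mi f(u))-\er f(u) \ \geq \ 0.
\]
Given $u_1\in D(u_0;d)$, let $\tilde f$ define a plaque centered at $(u_1,f(u_1)+e(u_1))$. By Facts~A and~B,
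$\tilde f=f+e(u_1)$ on the intersection of the two discs of definition. Therefore $e\geq e(u_1)$ on that intersection.
By Fact~C, this applies in both directions to any two sufficiently close points of a compact subset of $D(u_0;d)$. So
$e$ is locally constant. As $e(u_0)=0$, it vanishes identically.

The images of the plaques under $\Psi$, and under its counterpart for $\{w\neq0\}$, are thus embedded complex discs
contained in $T$, and they cover $T$. By Fact~B, the intersection of any two of them is open in both. They form an atlas
for a one-dimensional complex structure on $T$, for which the inclusion $T\to\CC$ is an injective holomorphic
immersion. We call the connected components of this manifold the {\em leaves of the roof}.

\step{5}{Completing the proof}

Let $L$ be a leaf of the roof. It carries a non-constant bounded holomorphic function, so there is a universal covering
$\Pi:\dee\to L$. We may prescribe $\Pi(0)$. Let $g$ be $\Pi$ regarded as a map into $\CC$; it is a bounded immersion.

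Suppose that $\zeta\in\bdy\dee$ and that $g(\rho\zeta)$ tends to a point $x\notin K$ as $\rho\to1^-$. Since
$x\in\widehat K$, we have $x\notin X$. By symmetry we may assume that $x$ lies in $\{z\neq0\}$. Using a local inverse of
$\Psi$, write $g(\rho\zeta)=\Psi(u(\rho),\sigma(\rho))$ for $\rho$ near $1$. By Fact~C, the points
$(u(\rho),\sigma(\rho))$ are centres of plaques of one fixed radius $d$. Choose $\rho_0$ such that
\[
|u(\rho)-u(\rho_0)| \ \leq \ d/2 \qquad\text{for } \rho_0\leq\rho<1,
\]
and let $f$ define the plaque centered at $(u(\rho_0),\sigma(\rho_0))$.

The set of $\rho\in[\rho_0,1)$ for which $\sigma(\rho)=f(u(\rho))$ is relatively closed, and it is open by Fact~B. Hence
the path $\Pi(\rho\zeta)$, $\rho\geq\rho_0$, stays in a compact part of this one plaque. The plaque is a simply
connected open subset of $L$, so it is evenly covered by $\Pi$. It follows that $\rho\zeta$ stays in a compact subset of
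$\dee$, which is absurd. So every radial limit of $g$ lies in $K$. These limits exist almost everywhere by Fatou's
theorem.

For $t\leq1$, the map $\delta_t\circ g$ uniformises $\delta_t(L)$, and its radial limits lie in
$\delta_t(K)\subset K$. All the assertions of the theorem now follow from \eqref{E:roof}. \hfill$\Box$

\section{The proofs of Theorem~\ref{T:crit} and Corollary~\ref{C:thin}}\label{S:crit}

From now on, the weights for $\Gamma(F)$ are $(1,m)$, and $K$ is the graph of $F$ over $\overline\dee$. This is the
intersection of $\Gamma(F)$ with a closed bidisc, so Theorem~\ref{T:cone} applies to it.

The passage from $\Gamma(F)$ to a general surface is made by the next lemma. The first half of its proof is a variant of
the stability argument for totally real sets in \cite{Fo1}. We apply that argument at every scale.

\begin{lemma}\label{L:scale}
If $F$ is non-parabolic and $\widehat K=K$, then every surface of the form \eqref{E:form} is locally polynomially convex
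at the origin.
\end{lemma}

\begin{proof}
Put $F_r(z):=F(z)+r^{-m}\rem(rz)$, and let $K_r$ be the graph of $F_r$ over $\overline\dee$. By Taylor's theorem,
$F_r\to F$ in $\smoo^2$ on compact sets as $r\to0^+$. As $K$ has a basis of polynomially convex neighbourhoods,
\[
\eps_r \ := \ \max\big\{|w-F_r(z)|:(z,w)\in\widehat{K_r}\big\} \ \longrightarrow \ 0.
\]
Fix $c>0$ such that $|\bdy F/\bdy\zbar|^2\geq2c$ for $|z|\geq1/4$. Let $(z_0,w_0)\in\widehat{K_r}$ with $|z_0|\geq1/2$,
and put
\[
\phi(z,w) \ := \ |w-F_r(z)|^2-c|z-z_0|^2.
\]
The Levi form of $\phi$ on a vector $(\xi_1,\xi_2)$ is
\[
|\xi_2-\xi_1\bdy_zF_r|^2+\Big(|\bdy_{\zbar}F_r|^2-c-2\,\er\big[\overline{(w-F_r)}\,\bdy_z\bdy_{\zbar}F_r\big]\Big)|\xi_1|^2.
\]
So there is an $r_0>0$, independent of $(z_0,w_0)$, such that for $r\leq r_0$ the function $\phi$ is plurisubharmonic
near $\widehat{K_r}\cap\{|z|\geq1/4\}$ and $\eps_r^2<c/16$. Then $\phi\leq0$ both on $K_r$ and on
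$\widehat{K_r}\cap\{|z-z_0|=1/4\}$. Result~\ref{R:rossi} gives $\phi(z_0,w_0)\leq0$, i.e. $w_0=F_r(z_0)$.

Thus $\widehat{K_r}$ coincides with $K_r$ over $\{|z|\geq1/2\}$. By Result~\ref{R:rossi} again, the rest of
$\widehat{K_r}$ lies in the hull of $K_r\cap\{|z|\leq1/2\}$. Let $S_r:=\delta_r(K_r)$, which is the graph of $F+\rem$ over
$\{|z|\leq r\}$. We have shown that
\[
\widehat{S_r}\setminus S_r \ \subset \ \widehat{S_{r/2}}\setminus S_{r/2} \qquad\text{for all } r\leq r_0.
\]
On iterating, we find that $\widehat{S_{r_0}}\setminus S_{r_0}$ is contained in $\bigcap_{r>0}\widehat{S_r}=\{0\}$.
Since $0\in S_{r_0}$, the set $S_{r_0}$ is polynomially convex.
\end{proof}

\noindent{\bf The proof of Theorem~\ref{T:crit}.} Clearly $(a)$ implies $(b)$.

Assume $(b)$, and let $g=(g_1,g_2)$ be attached to $\Gamma(F)$. For small $t$, the disc $\delta_t\circ g$ is attached to a
polynomially convex compact part of $\Gamma(F)$, and therefore lies in $\Gamma(F)$. So $g_2=F\circ g_1$ on $\dee$.
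Applying $\overline\bdy$, we get $(\bdy_{\zbar}F\circ g_1)\,\overline{g_1'}=0$. As $F$ is non-parabolic, $g_1$ is constant,
and hence so is $g$. This is $(c)$.

Finally, $(c)$ gives $\widehat K=K$ by Theorem~\ref{T:cone}, and Lemma~\ref{L:scale} then gives $(a)$. \hfill$\Box$
\medskip

\noindent{\bf The proof of Corollary~\ref{C:thin}.} If the index is positive, then $\srf$ is not locally polynomially
convex at $p$, by \cite[Theorem~1.3]{Bh}. Assume that it is not positive.

As $F$ is real-valued and non-parabolic, its only critical point is $0$. Suppose that $F$ had a local extremum there. By
homogeneity it would not change sign. It would then have no zero other than $0$, since any zero would be a critical
point. Euler's identity $2\,\er(\zbar\,\bdy_{\zbar}F)=mF$ would show that the index is $1$. Hence $F$ has no local
extremum at all.

Let $g=(g_1,g_2)$ be attached to $\Gamma(F)$. The bounded function $g_2$ has real boundary values, so it is a constant
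$c$. The boundary values of $g_1$ then lie in a compact subset $E$ of $\{F=c\}$. The complement of $E$ has no bounded
component, for $F$ would have a local extremum in such a component. Thus $g_1(\dee)\subset\widehat E=E$. Since $E$ has no
interior, $g_1$ is constant. Theorem~\ref{T:crit} now applies. \hfill$\Box$

\section{A comparison of Theorems~\ref{T:crit} and~\ref{T:cone} with previous results}\label{S:compare}

The earlier results on points of order $m\geq3$ give sufficient conditions in one direction or the other. Local
polynomial convexity was obtained in \cite{Bh1,Bh2} under inequalities that make one term of the graphing function
dominant. It was obtained in \cite{Go,GKM} for $F=(z+t\zbar)^m$ with $t$ large enough. Attached discs were constructed in
\cite{Wi} under subharmonicity hypotheses, and in \cite{Bh} for thin points of positive index. In each of these
constructions the discs come from an explicit condition on $F$. In Theorem~\ref{T:cone} they come from the hull itself.

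Hulls of graphs, in the sense of \cite{Sh,CS}, were already brought to bear on CR~singularities by Wiegerinck \cite{Wi}.
As is explained in \cite[Section~4]{Bh}, that is the source of his subharmonicity hypotheses. We need no such hypothesis
because we apply Result~\ref{R:shch} only over small balls of orbits that miss the surface.

Wiegerinck also used the closed plane curve
\begin{equation}\label{E:gamma}
\gamma(\theta) \ := \ e^{-im\theta}F(e^{i\theta}).
\end{equation}
Our plaques are graphs over $u=w/z^m$. So, for the discs constructed in Section~\ref{S:cone}, the meromorphic function
$g_2/g_1^m$ is locally injective on $\{g_1\neq0\}$ and has boundary values on $\gamma$ almost everywhere.

For an arbitrary compact set, Poletsky \cite{Po} described the hull by sequences of discs that are only approximately
attached. Exact descriptions like \eqref{E:hull} are known for sets fibred over the circle with convex or connected
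fibres \cite{AW,Fo2,Sl}, and for the graphs treated in \cite{Sh,CS}. Theorem~\ref{T:cone} adds all cones in $\CC$ to
this list. In particular, {\em a finite union of totally real planes through the origin of $\CC$ is locally polynomially
convex if and only if no non-constant disc is attached to it.} Local polynomial convexity was characterised for two
planes by Weinstock \cite{We}. There are partial results for three planes in \cite{Th,Go}.

All three cases of Theorem~\ref{T:tri} occur. Hyperbolic quadrics belong to case~(1). If $F>0$ on
$\cplx\setminus\{0\}$, then the hull is non-trivial and lies in $\cplx\times\rl$, so we are in case~(2). By \cite{Go},
$F=(z+t\zbar)^3$ belongs to case~(3) for $0<t<\sqrt3/2$.

Two examples mark the limits of Theorem~\ref{T:cone}.

\begin{example}
{\em Continuous discs do not suffice.} Let $X=\{w=\zbar\}\cup\{w=2\zbar\}$, one of the pairs of planes in \cite{We}. For
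$c>0$, the annulus $\{zw=c,\ c/2\leq|z|^2\leq c\}$ has its boundary in $X$. So $X$ is not locally polynomially convex at
the origin.

Let $g$ be attached to $X$ and continuous on $\overline\dee$. Then $g_1g_2$ is a constant $c\geq0$. If $c=0$, then $g=0$
on $\bdy\dee$. If $c>0$, then $g_1$ has no zeros, and $|g_1|$ is constant on $\bdy\dee$ because it takes at most two
values there. In both cases $g$ is constant.
\end{example}

\begin{example}
{\em The theorem fails in $\cplx^3$.} Let $E\subset\CC$ be a compact set such that $\widehat E\neq E$ and $\widehat E$
contains no analytic disc \cite{St}. Put $E':=\{(t,tx):0\leq t\leq1,\ x\in E\}$. The first coordinate is real on $E'$, so
the hull of $E'$ is the union of the hulls of its fibres, namely $\{(t,tx):0\leq t\leq1,\ x\in\widehat E\}$. This set is
larger than $E'$ and contains no analytic disc.
\end{example}

\section{The proof of Theorem~\ref{T:tri}}\label{S:tri}

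We shall need the following part of Sakai's regularity theorem.

\begin{result}[Sakai \cite{Sa}]\label{R:sakai}
Let $\sigma^*$ be a non-isolated boundary point of an open set $\Omega\subset\cplx$. Suppose that, for some disc $B$
centered at $\sigma^*$, there is a function that is continuous on $\overline\Omega\cap B$, holomorphic on $\Omega\cap B$,
and equal to $\overline\sigma$ on $\bdy\Omega\cap B$. Then, near $\sigma^*$, the set $\bdy\Omega$ is a subset of one regular
real-analytic arc, or the union of two such arcs that meet only at $\sigma^*$, or an arc that is regular and
real-analytic except for a cusp at $\sigma^*$.
\end{result}

The three cases of the theorem exclude one another, since the set in (2) has measure zero. If $\widehat K=K$, then
Lemma~\ref{L:scale} shows that we are in case~(1). So we assume that {\em $\widehat K\neq K$ and $\widehat K$ has empty
interior}, and we establish (2).

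We keep the notation of Section~\ref{S:cone}. Now $z=e^\sigma$ and $u=w/z^m$. We may take $M=0$, and $A$ is the curve
$\{u=\gamma(\theta)\}$, with $\gamma$ as in \eqref{E:gamma}. We have $\varphi=0$ on $A$, and
\begin{equation}\label{E:growth}
|u| \ \leq \ Ce^{-ms} \qquad\text{on } Z.
\end{equation}
Since $F(z)=z^m\gamma(\arg z)$ is non-parabolic, $\gamma'$ has no zeros. In this section a {\em sheet} is a connected
component of $\Psi^{-1}(T)$, with the complex structure given by the plaques.

The function $z$ is not constant on any leaf of the roof. Otherwise all the radial limits of the uniformising disc would
equal one point of the graph $K$, and the disc would be constant. In particular, no plaque is the graph of a constant.

\step{1}{The fibres of $Z$ contain no Jordan curve}

Suppose that $J\times\{\sigma_0\}\subset Z$ for some Jordan curve $J\subset\cplx$. By polynomial convexity,
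$D\times\{\sigma_0\}\subset Z$, where $D$ is the domain bounded by $J$. Pick $u_0\in D\setminus\{\gamma(\theta_0)\}$, and let
$f$ define a plaque whose centre lies over $(u_0,\theta_0)$. Moving $u_0$ slightly along the set $\{\mi f=\theta_0\}$, we may
assume that $f'(u_0)\neq0$.

Then $x_1=\sigma-i\theta_0$ and $x_2=\sigma-f(u)$ are coordinates near $(u_0,s+i\theta_0)$. If $s$ is sufficiently
negative, then $Z$ contains both $\{\mi x_1=0\}$ and $\{\mi x_2=0\}$ near this point. By Lemma~\ref{L:wedge}, this
contradicts our assumption.

\step{2}{Each sheet is a graph over the $\sigma$-plane}

\noindent{\bf Fact~D.} {\em Let points $(u_n,\sigma_n)$ of a sheet $\Sigma$ converge in $\CC$ to
$(u^*,\sigma^*)\notin\Psi^{-1}(X)$. Then there is a disc $V$ centered at $\sigma^*$ such that, for infinitely many $n$, an
open subset of $\Sigma$ containing $(u_n,\sigma_n)$ is mapped properly onto $V$ by $\sigma$.}
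\smallskip

By Fact~C, the plaques centered at these points are graphs of functions $f_n$ defined on a fixed disc about $u^*$. A
subsequence converges to a function $f^*$ whose graph lies in $Z$, with $f^*(u^*)=\sigma^*$. By Step~1, $f^*$ is not
constant. Take a small disc $B$ about $u^*$ with $\sigma^*\notin f^*(\bdy B)$. Choose $V$ disjoint from $f_n(\bdy B)$ for all
large $n$ in the subsequence. The maps $f_n:B\cap f_n^{-1}(V)\to V$ are then proper, which proves Fact~D.
\smallskip

A {\em radial arc} is a path in $\Sigma$, parametrised by $s$, along which $\theta$ is constant. From every point of
$\Sigma$ there issue radial arcs with $s$ increasing and with $s$ decreasing. From a critical point of $\sigma|_\Sigma$
there issue at least two of each kind. The function $u$ is injective on a radial arc, because $s=\varphi(u,\theta)$.

Suppose that a maximal radial arc ends at a finite value of $s$. Then $u\to\gamma(\theta)$ at that end. Indeed, $u$ is
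bounded there by \eqref{E:growth}, and if it had any other cluster value, Fact~D would allow us to prolong the arc. The
upper end is always finite, since $s\leq0$.

Consider two different ascending radial arcs from one point, or one maximal radial arc with a finite lower end. In
either case the $u$-images, together with $\gamma(\theta)$, would contain a Jordan curve on which $\varphi(\cdot,\theta)$ is
bounded below. Step~1 excludes this. Therefore $\sigma|_\Sigma$ has no critical points, and all radial arcs descend to
$s=-\infty$.

Now join any two points of $\Sigma$ by a path, and push the path down along radial arcs into a level curve of $s$. The
function $\theta$ is strictly monotone on each component of this level curve. Hence two points of $\Sigma$ with the same
value of $\theta$ lie on the same radial arc, and $\sigma|_\Sigma$ is injective. We conclude that $\Sigma$ is the graph
$u=U(\sigma)$ of a non-constant holomorphic function on a domain
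\[
\Omega \ = \ \{s<\tau(\theta)\}.
\]
Here $\tau:\rl\to[-\infty,0]$ is lower semicontinuous, and it is finite exactly on an open interval $I$. By Fact~D and
\eqref{E:growth}, $U$ extends continuously to $\overline\Omega\subset\cplx$, with
\begin{equation}\label{E:bv}
U(s+i\theta) \ = \ \gamma(\theta) \qquad\text{on } \bdy\Omega.
\end{equation}

\step{3}{Regularity of $\bdy\Omega$}

Let $\sigma^*\in\bdy\Omega$. The trigonometric polynomial $\gamma$ extends to an entire function. Let $\gamma^{-1}$ be its
local inverse near $\mi\sigma^*$. By \eqref{E:bv}, the function $\sigma-2i\gamma^{-1}(U(\sigma))$ equals $\overline\sigma$ on
$\bdy\Omega$ near $\sigma^*$. The set $\bdy\Omega$ has no isolated points. So, by Result~\ref{R:sakai}, outside a discrete set
it is locally contained in a single regular real-analytic arc.

It follows that $\bdy\Omega$ contains no segment on which $\theta$ is constant. Near some point of such a segment,
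$\Omega$ would contain one side of it, and \eqref{E:bv} would force $U$ to be constant.

If $\tau(\theta_0)<\limsup_{\theta\to\theta_0}\tau(\theta)$, then the points $s+i\theta_0$ with $s$ between these two values
would form such a segment. Hence $\tau:\rl\to[-\infty,0]$ is continuous. The boundary $\bdy\Omega$ is the graph of
$\tau|_I$, and $\tau$ is real-analytic on a dense open subset of $I$.

\step{4}{Different sheets have disjoint intervals}

Let $\Sigma_1,\Sigma_2$ be sheets, with data $U_k,\tau_k,I_k$, and suppose that $I_1\cap I_2\neq\emptyset$. Choose
$\theta_0\in I_1\cap I_2$ near which both $\tau_k$ are real-analytic, and extend them holomorphically. The map
$\xi\mapsto\tau_k(\xi)+i\xi$ is conformal near $\theta_0$, and it takes the side $\{\mi\xi>0\}$ into $\{s<\tau_k(\theta)\}$.
By \eqref{E:bv} and boundary uniqueness, $\Sigma_k$ contains the points
\begin{equation}\label{E:half}
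(u,\sigma) \ = \ \big(\gamma(\xi),\ \tau_k(\xi)+i\xi\big), \qquad \mi\xi>0,\quad \xi\text{ near }\theta_0.
\end{equation}

Suppose that $\tau_1'(\theta_0)>\tau_2'(\theta_0)$. Use $\xi=\gamma^{-1}(u)$ in place of $u$, and put
$x_k:=\sigma-\tau_k(\xi)-i\xi$. Then $(x_1,x_2)$ are coordinates near $(\gamma(\theta_0),s+i\theta_0)$, and
$\mi(x_2-x_1)=\mi(\tau_1-\tau_2)(\xi)$ has the sign of $\mi\xi$. Take $s$ sufficiently negative. On translating the sets
\eqref{E:half} downwards, we see that near this point $Z$ contains
\[
\{\mi x_1=0\leq\mi x_2\}\cup\{\mi x_2=0\geq\mi x_1\}.
\]
Lemma~\ref{L:wedge}, applied to $(-x_1,x_2)$, gives a contradiction.

By symmetry, and since $\theta_0$ may be varied, $\tau_1-\tau_2$ is constant near $\theta_0$. By \eqref{E:half}, $\Sigma_1$
and $\Sigma_2$ then have points over the same $(u,\theta)$. These points coincide, because $s=\varphi(u,\theta)$ at both.
Hence $\Sigma_1=\Sigma_2$.

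\step{5}{Completing the proof}

The translate of a sheet by $\sigma\mapsto\sigma+2\pi i$ is a sheet. By Step~4, for each sheet there are two
possibilities.
\begin{itemize}
\item The interval $I$ is $\rl$, and $\tau$ and $U$ are periodic. Then $D:=\exp(\Omega)\cup\{0\}$ is a Jordan domain. The
bounded function $z^mU(\log z)$ extends holomorphically across $0$, and it equals $F$ on $\bdy D$.
\item The interval $I$ has length at most $2\pi$. Then $\tau\to-\infty$ at both of its ends, so $D:=\exp(\Omega)$ is a
Jordan domain with $0\in\bdy D$. By \eqref{E:growth}, \eqref{E:bv} and the Phragm\'en--Lindel\"of principle for a strip, $U$
is bounded. So $z^mU(\log z)$ extends continuously to $\overline D$, and it equals $F$ on $\bdy D$.
\end{itemize}
In both cases the closure of $\Psi(\Sigma)$ is a Bishop disc for $\Gamma(F)$ that is contained in $\widehat K$.

In the second case, $U(\Omega)$ lies in the polynomial hull of $\gamma(\overline I)$. As $U$ is not constant, $\gamma$
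cannot be injective on $\overline I$. But $\gamma$ is a periodic immersion, so the lengths of the intervals $I$ are bounded
away from zero. By Step~4, there are only finitely many sheets modulo translation by $2\pi i$. Let $B_1,\dots,B_N$ be the
corresponding Bishop discs.

A point of $T$ with $z=0$ is a limit of points of its own leaf with $z\neq0$. Hence
$T\subset B_1\cup\dots\cup B_N\subset\widehat K$, and (2) follows from \eqref{E:roof}. \hfill$\Box$

\end{document}
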